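\documentclass[conference,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\logic}[1]{\ensuremath{\textup{\textsf{#1}}}}
\newcommand{\LREC}{\ensuremath{\logic{LREC}_{=}}}
\newcommand{\DREC}{\logic{DREC}}
\newcommand{\FOC}{\logic{FO+C}}
\newcommand{\FPC}{\logic{FP+C}}
\newcommand{\TCC}{\logic{TC+C}}
\newcommand{\FPClog}{\ensuremath{\FPC[\log]}}
\newcommand{\LOGSPACE}{\logic{LOGSPACE}}
\newcommand{\Ck}{\ensuremath{\logic{C}_k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\low}{low}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Simulating Logspace-Recursion Uniformly\\ and with Polynomial Degree}
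\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Van Bergerem, Grohe, Kiefer, and Oeljeklaus (LICS 2023) translated the
limited-recursion logic \LREC{} into counting formulae with boundedly many
variables and logarithmic quantifier depth, one for each input size. They asked
whether a single formula of fixed-point logic with counting (\FPC) with
logarithmically many iterations suffices. We show that it does, even for an
extension of \LREC{} that contains transitive closure logic with counting.

We then prove that, on structures of a given order, the truth value of a
sentence of this extension is a quotient of two linear combinations of
homomorphism counts from patterns of bounded treewidth and polynomial order.
This is strictly stronger than logarithmic quantifier depth, which can require
patterns of order $n^{\Omega(\log\log n)}$. Treewidth cannot be replaced by
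pathwidth, and neither simulation extends to all \FPC-definable properties in
logarithmic space.
\end{abstract}

\section{Introduction}

Descriptive complexity measures a problem by the logical means needed to define
it. Its model result is Fagin's characterisation of \logic{NP} by existential
second-order logic \cite{Fagin}. For \LOGSPACE, such a characterisation is known
for ordered structures \cite{Imm87}, but not for arbitrary ones. Grohe,
Gru{\ss}ien, Hernich, and Laubner \cite{GGHL} approached the unordered case with
the logic \LREC, which adds a resource-bounded recursion operator to first-order
logic with counting (\FOC). This logic captures \LOGSPACE{} on trees and
interval graphs \cite{GGHL} and on chordal claw-free graphs \cite{Grussien}. It
is a proper fragment of fixed-point logic with counting, \FPC{} \cite{DS}.

Properties in \FPC{} are commonly analysed in the $k$-variable counting logics
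\Ck. The number of variables and the quantifier depth correspond to the
dimension and the number of iterations of the Weisfeiler--Leman algorithm
\cite{CFI}. Logarithmic depth is of particular interest because it leads to
fast parallel algorithms \cite{GV,GK}. Although the recursion in an
\LREC-formula can be polynomially deep, van Bergerem, Grohe, Kiefer, and
Oeljeklaus \cite[Theorem~I.1]{BGKO} proved that, on structures of order at most
$n$, it can be expressed by \Ck-formulae of quantifier depth $O(\log n)$, with
$k$ independent of $n$. Their formulae depend on $n$. They left open whether
there is a single \FPC-formula that needs only $O(\log n)$ iterations
\cite[Section~VI]{BGKO}.

Homomorphism counts provide a finer measure than quantifier depth. Two graphs
are \Ck-equivalent if and only if they receive equally many homomorphisms from
every \emph{pattern} of treewidth less than $k$ \cite{Dvorak,DGR}, and one can
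ask how large a distinguishing pattern has to be. For treewidth $k$, order
$2^{O(n^{k+1})}$ suffices \cite{Seppelt}, and Lichter and Vinall-Smeeth
\cite{LV} recently showed that order $2^{\Omega(n^{k/2})}$ can be necessary when
$k\ge3$. If patterns of bounded treewidth and \emph{polynomial} order suffice,
then so do formulae with boundedly many variables and logarithmic quantifier
depth. This follows by balancing tree decompositions \cite{Bodlaender} and
applying the depth-sensitive form of the above equivalence \cite{DJR}; see
\cite{DDPS} for a related depth reduction for symmetric algebraic circuits. In
the other direction, the theorem of \cite{BGKO} yields patterns of order
$n^{O(\log n)}$ (Lemma~\ref{lem:depth}).

\paragraph*{Our results}

We work with a logic \DREC{} whose recursion operator tests whether a fact has a
derivation tree of a given polynomial size, where a derivation step applies a
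threshold rule. It contains both \LREC{} and transitive closure logic with
counting (\TCC). We write \FPClog{} for the formulae of \FPC{} that are built
from a single inflationary induction which stabilises after $O(\log n)$ stages
on all structures of order $n$. Our first theorem answers the question from
\cite{BGKO}.

\begin{theorem}\label{thm:uniform}
Every \DREC-formula, and in particular every \LREC-formula, is equivalent on all
finite structures to an \FPClog-formula.
\end{theorem}

Unrolling the induction gives back the main theorem of \cite{BGKO}. Our second
theorem improves the order of the patterns from quasi-polynomial to polynomial.
It also provides one expression that is correct for all structures of a given
order. A version with free variables is Theorem~\ref{thm:rational}.

\begin{theorem}\label{thm:hom}
For every \DREC-sentence $\phi$, and in particular for every \LREC-sentence,
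there is a $k\in\N$ with the following property. For every $n\ge1$, there are
rational linear combinations $f_n,g_n$ of functions $\hom(F,\cdot)$, with $F$ of
treewidth at most $k$ and order at most $(n+1)^k$, such that all structures $\A$
of order $n$ satisfy $g_n(\A)>0$ and
\[
  \frac{f_n(\A)}{g_n(\A)}=
  \begin{cases}1&\text{if }\A\models\phi,\\0&\text{otherwise.}\end{cases}
\]
Thus, any two structures of order $n$ that are separated by $\phi$ are
distinguished by one of these patterns.
\end{theorem}

This raises three questions. Does the conclusion of Theorem~\ref{thm:hom}
already follow from logarithmic depth? Do patterns of bounded pathwidth suffice?
And can \emph{every} fixed-point recursion that defines a logspace property be
simulated with logarithmic depth? All three answers are negative.

\begin{theorem}\label{thm:lower}
In each of the following cases, there are a property of structures of arity at
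most two and, for infinitely many $n$, a pair of structures of order $n$
separated by it, as stated.
\begin{enumerate}
\item The property is \FPClog-definable. For every fixed $k$, all patterns of
treewidth at most $k$ that distinguish the pair have order
$n^{\Omega(\log\log n)}$.
\item The property is \LREC-definable. All patterns that distinguish the pair
have pathwidth $\Omega(\log n/\log\log n)$.
\item The property is \FPC-definable and lies in \LOGSPACE. For every fixed $k$,
all \Ck-sentences that distinguish the pair have quantifier depth at least
$n^{1-o(1)}$.
\end{enumerate}
\end{theorem}

In terms of expressive power, we obtain $\LREC\le\DREC<\FPClog<\FPC$. The last
separation is known in substance from depth lower bounds such as
\cite{BN,GLN}; the point of Part~3 is that the property is in \LOGSPACE.

The proof of Theorem~\ref{thm:uniform} balances derivation trees with at most
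one hole. This idea goes back to Ruzzo \cite{Ruzzo} and to Ullman and Van Gelder
\cite{UVG}, and it also underlies the decompositions in \cite{BGKO}. We carry it
out for unbounded thresholds over equivalence classes, without an order. For
Theorem~\ref{thm:hom}, we count derivations by polynomials. To turn these counts
into truth values, we use an algebraic form of inductive counting
\cite{Imm88,Sze,BCDRT}.

As applications, \FPClog{} captures logspace-uniform $\logic{TC}^1$ on interval
graphs and on chordal claw-free graphs, and these graphs are identified by
patterns of bounded treewidth and polynomial order.

\section{Preliminaries}

We let $[i,j]=\{m\in\N\mid i\le m\le j\}$ and $[j]=[1,j]$. Logarithms are
binary, and $\ind{P}\in\{0,1\}$ is the truth value of a statement $P$.

\subsection{Structures}

Structures are finite, non-empty, and relational. The \emph{order} $|\A|$ of
$\A$ is the size of its domain $V(\A)$, and it is usually called $n$.
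\emph{Domain variables} range over $V(\A)$ and \emph{number variables} over
$[0,n]$. A tuple $\bar u$ may contain variables of both sorts, and
$\A^{\bar u}$ is the set of its possible values. Two tuples are
\emph{compatible} if they have the same sequence of sorts. A tuple $\bar p$ of
numbers represents the integer $\langle\bar p\rangle$ in base $n+1$.

\subsection{Graphs}

In a directed graph $(V,E)$, we write $N^+(v)$ for the set of out-neighbours of
$v$, and $\deg^+(v)$ and $\deg^-(v)$ for its out- and in-degree. The treewidth
and the pathwidth of a structure are those of its Gaifman graph.

A \emph{threshold graph} is a directed graph with a map $\theta\colon V\to\N$. A
\emph{derivation} of $v\in V$ is a finite rooted tree labelled with vertices, in
which the root has label $v$ and every node with label $u$ has exactly
$\theta(u)$ children, labelled with pairwise distinct elements of $N^+(u)$. Its
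\emph{size} is its number of nodes. We let $\cost(v)$ be the least size of a
derivation of $v$, with $\min\emptyset=\infty$. For
$a\colon V\to\N\cup\{\infty\}$, $U\subseteq V$, and $c\in\N$, let
\[
  \low_a(U,c)=\min\Bigl\{\sum_{w\in W}a(w)\Bigm| W\subseteq U,\ |W|=c\Bigr\}.
\]
Then
\begin{equation}\label{eq:cost}
  \cost(v)=1+\low_{\cost}\bigl(N^+(v),\theta(v)\bigr).
\end{equation}

\subsection{Logics}\label{sec:logics}

The logic \Ck{} is first-order logic with $k$ domain variables and quantifiers
$\exists^{\ge c}$ for all $c\in\N$. The two-sorted logic \FOC{} has the order on
numbers and formulae $\#\bar u\,\psi=\bar p$, which say that exactly
$\langle\bar p\rangle$ values of $\bar u$ satisfy $\psi$. It can compare, add,
multiply, and divide polynomially bounded integers. It can also count classes of
a definable equivalence relation. Indeed, if $U$ is a definable union of classes
and $U_m$ consists of the elements of $U$ in classes of size $m$, then the
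number of classes in $U$ is the number of pairs $(m,j)$ of positive integers
with $jm\le|U_m|$. We use these facts without further mention. For \FPC{} and
\TCC, see \cite{Imm99,Libkin}.

We define the two recursion operators together. Let $\bar u,\bar v,\bar w$ be
compatible tuples, and let $\bar p,\bar r$ be non-empty tuples of number
variables. Let $\phi_=(\bar u,\bar v)$, $\phi_E(\bar u,\bar v)$, and
$\phi_C(\bar u,\bar p)$ be formulae. Their further free variables are called
\emph{parameters}. Fix a structure $\A$, an assignment, and an equivalence
relation $\sim$ on $\A^{\bar u}$. We obtain a directed graph $(V,E)$ with
$V=\A^{\bar u}/{\sim}$, in which a pair of classes is an edge if some pair of
representatives satisfies $\phi_E$. For $v\in V$, let $C(v)$ be the set of all
$\langle\bar p\rangle$ such that $\phi_C$ holds for $\bar p$ and some
representative of $v$.

The logic \LREC{} \cite{GGHL} is the closure of \FOC{} under the formation of
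\[
  [\logic{lrec}_{\bar u,\bar v,\bar p}\ \phi_=,\phi_E,\phi_C](\bar w,\bar r).
\]
Here $\sim$ is the least equivalence relation containing the relation defined by
$\phi_=$. The \emph{successors} of a pair $(v,\ell)\in V\times\N$ with $\ell>0$
are the pairs $\bigl(w,\lfloor(\ell-1)/\deg^-(w)\rfloor\bigr)$ with
$w\in N^+(v)$. A pair $(v,0)$ has no successors. Recursively, $(v,\ell)$ belongs
to $X$ if and only if $\ell>0$ and the number of its successors in $X$ lies in
$C(v)$. The formula holds if $(\bar w/{\sim},\langle\bar r\rangle)\in X$.

The logic \DREC{} (\emph{derivation-bounded recursion}) is the closure of \FOC{}
under the formation of
\begin{equation}\label{eq:drec}
  [\logic{drec}_{\bar u,\bar v,\bar p}\ \phi_=,\phi_E,\phi_C](\bar w,\bar r).
\end{equation}
Here $\sim$ is the relation defined by $\phi_=$ if that is an equivalence
relation, and equality otherwise. We let $\theta(v)=\max(C(v)\cup\{0\})$. The
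formula holds if $\cost(\bar w/{\sim})\le\langle\bar r\rangle$ in
$(V,E,\theta)$.

When simulating \eqref{eq:drec}, we append the parameters to the vertex tuples.
This replaces the threshold graphs for the individual parameter values by their
disjoint union and does not change any cost. Thus, there is one threshold graph
per structure. We regard relations and functions on $V$ as $\sim$-invariant ones
on $\A^{\bar u}$. The relations
\begin{equation}\label{eq:base}
  \sim,\qquad E,\qquad \Theta_c=\{\bar a\mid\theta(\bar a)=c\},\qquad
  Z_m=\{\bar a\mid\text{the class of $\bar a$ has size $m$}\},
\end{equation}
with $c$ and $m$ as number arguments, are \FOC-definable from
$\phi_=,\phi_E,\phi_C$. For both operators, we let $S=(n+1)^{|\bar r|}$. The
numbers $S$, $|\A^{\bar u}|$, and $\theta(v)$ are bounded by a polynomial in
$n$.

Finally, let $\gamma(X,\bar u)$ be an \FOC-formula with an additional relation
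symbol $X$ and no free variables besides $\bar u$. Its \emph{stages} in $\A$ are
$X^0=\emptyset$ and
$X^{t+1}=X^t\cup\{\bar a\mid\A\models\gamma(X^t,\bar a)\}$. This induction is
\emph{logarithmic} if there is a constant $c$ such that, in every structure of
order $n$, we have $X^t=X^{t+1}$ for some $t\le c\log(n+1)$. An
\emph{\FPClog-formula} is an \FOC-formula that may refer to the limit of one
logarithmic induction. In particular, fixed-point operators are not nested.

\subsection{Homomorphism Counts}

A \emph{pattern} is a structure $F$, which we allow to be empty. We write
$\hom(F,\A)$ for the number of homomorphisms from $F$ to $\A$, and $F$
\emph{distinguishes} $\A$ and $\B$ if $\hom(F,\A)\ne\hom(F,\B)$.

\emph{Terms} are built from atoms $R(\bar x)$ and $x=y$, which take the values
$0$ and $1$, and from rational constants, using addition, multiplication, and
summation $\sum_x$ over the domain. They contain only domain variables. The
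\emph{width} of a term is its number of distinct variable names. Atoms have
\emph{degree} $1$ and constants have degree $0$. Further,
$\deg(f+g)=\max(\deg f,\deg g)$, $\deg(fg)=\deg f+\deg g$, and
$\deg\sum_xf=\deg f$. We never restrict the length of a term. The next lemma is
a quantitative form of a standard translation; compare \cite{Dvorak,GR}.

\begin{lemma}\label{lem:patterns}
Let all relation symbols have arity at most $a$, and let $k,n\ge1$. On
structures of order $n$, a closed term of width at most $k$ and degree at most
$d$ is a linear combination of functions $\hom(F,\cdot)$, with $F$ of treewidth
less than $k$ and order at most $ad$.
\end{lemma}

\begin{proof}
By distributivity, the term is a linear combination of \emph{monomials}, that
is, of terms built from $1$ and at most $d$ occurrences of atoms by products and
$\sum_x$. Regard each occurrence of a summation sign in a monomial as an
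element. The monomial counts the maps from these elements to the domain that
satisfy all its atoms. At each node of the syntax tree, form a bag that
contains, for every variable name, its innermost binding at or above the node.
This is a tree decomposition with bags of size at most $k$, and the elements of
each atom share a bag. Contracting the equality atoms does not increase the
treewidth. Afterwards, delete every element that occurs in no atom. Each
deletion accounts for a factor $n$, and at most $ad$ elements remain.
\end{proof}

\section{Balancing Derivations}\label{sec:balance}

This section contains the two combinatorial facts behind our first simulation:
costs can be computed in a number of rounds that is logarithmic in their value,
and the recursion of \LREC{} unfolds into a small tree.

Fix a threshold graph. A \emph{context} from $v$ to $w$ is defined like a
derivation of $v$, except that one leaf with label $w$, the \emph{hole}, is
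exempt from the condition on its number of children. The hole does not count
towards the size. Let $a_0(v)=\infty$, let $b_0(v,v)=0$, and let
$b_0(v,w)=\infty$ for $v\ne w$. We define $a_{t+1}(v)$ as the minimum of
$a_t(v)$ and all numbers
\begin{equation}\label{eq:a}
  b_t(v,u)+1+\low_{a_t}\bigl(N^+(u),\theta(u)\bigr)\qquad(u\in V).
\end{equation}
We define $b_{t+1}(v,w)$ as the minimum of $b_t(v,w)$ and all numbers
\begin{equation}\label{eq:b}
  b_t(v,u)+1+\low_{a_t}\bigl(N^+(u)\setminus\{u'\},\theta(u)-1\bigr)+b_t(u',w)
  \qquad(uu'\in E,\ \theta(u)\ge1).
\end{equation}

\begin{lemma}\label{lem:balance}
Every finite value $a_t(v)$ is the size of a derivation of $v$, and every finite
value $b_t(v,w)$ is the size of a context from $v$ to $w$. Conversely, let
$s<2^j$. If $v$ has a derivation of size $s$, then $a_{2j}(v)\le s$. If there is
a context of size $s$ from $v$ to $w$, then $b_{2j}(v,w)\le s$.
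\end{lemma}

\begin{proof}
The first assertion follows by induction on $t$. For \eqref{eq:a}, attach
derivations of $\theta(u)$ distinct out-neighbours of $u$ to the hole of a
context from $v$ to $u$. For \eqref{eq:b}, attach $\theta(u)-1$ derivations and
a context from $u'$ to $w$.

We prove the converse by induction on $j$. For $j=0$, only contexts that consist
of their hole are concerned. As the values never increase, it suffices in the
inductive step to consider $2^j\le s<2^{j+1}$.

In a derivation of $v$ of size $s$, choose a deepest node whose subtree has size
at least $2^j$, and let $u$ be its label. Making this node a hole leaves a
context of size at most $s-2^j<2^j$. The subtrees of its children also have size
less than $2^j$. The induction hypothesis and \eqref{eq:a} give
$a_{2j+1}(v)\le s$.

In a context from $v$ to $w$ of size $s$, choose the last node on the path from
the root to the hole whose subtree has size at least $2^j$. It is not the hole.
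Let $u$ be its label and $u'$ the label of the next node on the path. The
resulting contexts from $v$ to $u$ and from $u'$ to $w$ have size less than
$2^j$. The subtrees of the other children are derivations of size less than
$2^{j+1}$, so their sizes bound the corresponding values of $a_{2j+1}$ from
above. Now \eqref{eq:b} gives $b_{2j+2}(v,w)\le s$.
\end{proof}

Next, let $(V,E)$ be a directed graph. The \emph{unfolding} of
$(v,\ell)\in V\times\N$ is the tree whose root has label $(v,\ell)$ and in which
every node has one child for each successor of its label. Bounds of the
following kind are also used in \cite{GGHL,BGKO}.

\begin{lemma}\label{lem:unfold}
The unfolding of $(v,\ell)$ has at most $1+\ell^2|V|^2$ nodes.
\end{lemma}

\begin{proof}
A node at depth $j$ whose label has a positive second component corresponds to a
walk $v=v_0,\dots,v_j$ with $j<\ell$ and $\prod_{i=1}^j\deg^-(v_i)\le\ell$. Fix
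$j$ and $v_j$. A random walk from $v_j$ that always moves to a uniformly chosen
in-neighbour traverses each such walk backwards with probability at least
$1/\ell$. These events are disjoint, so there are at most $\ell$ such walks.
Hence, at most $\ell^2|V|$ nodes have a positive second component. Every node
other than the root is a child of one of them.
\end{proof}

\section{From \LREC{} to \FPClog}

We first pass from \LREC{} to \DREC. To remove the non-monotonicity of the
recursion, we derive negative facts along with positive ones.

\begin{lemma}\label{lem:embed}
Every formula of \TCC{} or of \LREC{} is equivalent to a \DREC-formula.
\end{lemma}

\begin{proof}
In a definable directed graph, give a target vertex threshold $0$ and all other
vertices threshold $1$. The target is reachable from $v$ if and only if
$\cost(v)\le|V|$. Hence, \DREC{} is closed under transitive closure, and it
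contains \TCC.

For \LREC, we use induction on the formula. Consider an \logic{lrec}-formula
whose three subformulae have been translated. By the first paragraph, its
equivalence relation $\sim$ is \DREC-definable. Therefore, so are $E$, $C$, and
the degrees in $(V,E)$. We construct a threshold graph with the following
vertices, for $v\in V$, $\ell\in[S]$, $b\in\{0,1\}$, and $c\in[0,\deg^+(v)]$.
\begin{center}
\begin{tabular}{lcl}
vertex&threshold&out-neighbours\\\hline
$\logic{val}(v,0,b)$&$b$&none\\
$\logic{val}(v,\ell,b)$&$1$&
  all $\logic{eq}(v,\ell,c')$ with $\ind{c'\in C(v)}=b$\\
$\logic{eq}(v,\ell,c)$&$2$&
  $\logic{geq}(v,\ell,1,c)$ and $\logic{geq}(v,\ell,0,\deg^+(v)-c)$\\
$\logic{geq}(v,\ell,b,c)$&$c$&
  all $\logic{val}(w,\ell',b)$ with $(w,\ell')$ a successor of $(v,\ell)$
\end{tabular}
\end{center}
Call $\ind{(v,\ell)\in X}$ the value of $(v,\ell)$. We read
$\logic{val}(v,\ell,b)$ as ``$(v,\ell)$ has value $b$'', $\logic{eq}(v,\ell,c)$
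as ``exactly $c$ successors have value $1$'', and $\logic{geq}(v,\ell,b,c)$ as
``at least $c$ successors have value $b$''. By induction on derivations, every
derivable statement is true.

Conversely, a true statement $\logic{val}(v,\ell,b)$ has a derivation with at
most four nodes for each node of the unfolding of $(v,\ell)$. This is clear for
$\ell=0$. For $\ell>0$, use the true \logic{eq}-vertex, its two
\logic{geq}-vertices, and, for each successor, one derivation of its value. By
Lemma~\ref{lem:unfold},
\[
  (v,\ell)\in X\iff
  \cost\bigl(\logic{val}(v,\ell,1)\bigr)\le4\bigl(1+S^2|V|^2\bigr).
\]
Encode a new vertex by a representative of $v$ together with numbers for
$\ell,b,c$ and the kind of the vertex. Two codes are equivalent if their
representatives are $\sim$-equivalent and their numbers agree. Tuples that are
not codes become isolated vertices. This threshold graph is \DREC-definable and
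the bound on the cost is polynomial, so one \logic{drec}-operator expresses the
right-hand side.
\end{proof}

To implement the recurrences of Section~\ref{sec:balance}, we must evaluate
$\low$ without choosing a subset. The \emph{$s$-table} of a function
$a\colon V\to\N\cup\{\infty\}$ is the relation $\{(v,i)\mid a(v)\le i\le s\}$.

\begin{lemma}\label{lem:low}
For polynomially bounded $s$ and $c$, the number $\min(\low_a(U,c),s+1)$ is
\FOC-definable from $\sim$, $U$, $s$, $c$, and the $s$-table of $a$.
\end{lemma}

\begin{proof}
Let $\alpha_1\le\alpha_2\le\cdots$ be the values of $a$ on $U$, with
multiplicities and continued by $\infty$. A pair $(i,j)\in[0,s]\times[c]$
satisfies the definable condition $|\{w\in U\mid a(w)\le i\}|<j$ if and only if
$i<\alpha_j$. Thus, there are $\sum_{j=1}^c\min(\alpha_j,s+1)$ such pairs. This
number equals $\low_a(U,c)=\sum_{j=1}^c\alpha_j$ if the latter is at most $s$,
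and it exceeds $s$ otherwise.
\end{proof}

\begin{lemma}\label{lem:compose}
Let $Q_1,\dots,Q_m$ be \FPClog-definable relations. Consider a simultaneous
inflationary induction whose \FOC-formulae may refer to the $Q_i$ and which
stabilises after $O(\log n)$ stages. Every relation that is \FOC-definable from
the $Q_i$ and the limits of this induction is \FPClog-definable.
\end{lemma}

\begin{proof}
Run the inductions for the $Q_i$ in parallel. An \FOC-sentence can test whether
their current stages are fixed points. Conjoin this sentence to the formulae of
the new induction, and replace each $Q_i$ by its definition. The new relations
stay empty until the old ones have stabilised, and then they pass through their
original stages. The numbers of stages add up to $O(\log n)$. Finally, merge all
relations into one by padding the tuples and adding number coordinates as tags.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
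By Lemma~\ref{lem:embed}, it suffices to treat \DREC. We use induction on the
formula. Lemma~\ref{lem:compose} covers the connectives and quantifiers of \FOC.
For a formula \eqref{eq:drec}, the same lemma and the induction hypothesis show
that the relations \eqref{eq:base} are \FPClog-definable. Let
\[
  A_t=\{(v,i)\mid a_t(v)\le i\le S\},\qquad
  B_t=\{(v,w,i)\mid v\ne w,\ b_t(v,w)\le i\le S\}.
\]
Both relations are empty for $t=0$ and grow with $t$. The omitted values
$b_t(v,v)$ are always $0$. All summands in \eqref{eq:a} and \eqref{eq:b} are
non-negative, so a sum is at most $S$ only if all its summands are. With
Lemma~\ref{lem:low}, it follows that fixed \FOC-formulae define $A_{t+1}$ and
$B_{t+1}$ from $A_t$, $B_t$, and the relations \eqref{eq:base}. Hence,
$(A_t,B_t)$ are the stages of a simultaneous inflationary induction.

By Lemma~\ref{lem:balance}, this induction is stable from stage
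$2\lceil\log(S+1)\rceil$ on, and the limit of the $A_t$ is the $S$-table of
$\cost$. The formula \eqref{eq:drec} says that
$(\bar w/{\sim},\langle\bar r\rangle)$ lies in this table.
Lemma~\ref{lem:compose} completes the proof.
\end{proof}

\section{From \LREC{} to Homomorphism Counts}

Translating the above induction stage by stage would multiply the degree of a
term by a polynomial in each of the $O(\log n)$ stages. We therefore count
entire derivations instead.

Terms in this section depend on the order $n$ of the structures, and numbers are
treated as indices. Thus, a relation or term with number arguments is a family
with one member for each value of these arguments, and a sum over a number
variable is an ordinary finite sum. A family of terms is \emph{small} if the
widths are bounded by a constant and the degrees by a polynomial in $n$. A
formula $\phi$ is \emph{rational} if there are small terms $f$ and $g$, where
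$f$ has at most the free variables of $\phi$ and $g$ is closed and depends only
on $n$, such that
\[
  g>0\qquad\text{and}\qquad f=g\cdot\ind{\phi}
\]
hold in all structures of order $n$ under all assignments.

\begin{lemma}\label{lem:foc}
For every \FOC-formula $\phi$, the function $\ind{\phi}$ is given by small
terms.
\end{lemma}

\begin{proof}
Atomic formulae about numbers become constants. Negation and conjunction become
$1-f$ and $ff'$. If $f=\ind{\psi}$, then the truth values of
$\exists\bar u\,\psi$ and of $\#\bar u\,\psi=\bar p$ are functions of
$\sum_{\bar u}f$, which lies in $[0,(n+1)^{|\bar u|}]$. By interpolation, they
are polynomials in this sum of degree at most $(n+1)^{|\bar u|}$. The number of
these steps depends only on $\phi$.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $h$ be a term of width at most $k$ and degree at most $d$ over a vocabulary
$\tau\cup\{R_1,\dots,R_m\}$. Let $f_1,\dots,f_m,g$ be $\tau$-terms of width at
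most $k'$ and degree at most $d'$, with $g$ closed. Then there is a $\tau$-term
$h^*$ of width at most $k+k'$ and degree at most $d(d'+1)$ such that $h^*=g^dh$
in every structure in which $f_i(\bar x)=g\cdot R_i(\bar x)$ holds for all $i$
and $\bar x$.
\end{lemma}

\begin{proof}
Rename the bound variables of $g$ and the $f_i$, using $k'$ names that do not
occur in $h$. Expand $h$ into monomials. In a monomial with $j\le d$ occurrences
of the symbols $R_i$, replace each atom $R_i(\bar x)$ by $f_i(\bar x)$, and
multiply the result by $g^{d-j}$.
\end{proof}

For the next two lemmas, fix a formula \eqref{eq:drec}. Terms may use the
relations \eqref{eq:base} as atoms.

\begin{lemma}\label{lem:count}
There are small terms $d_s(\bar u)$, for $s\in[S]$, with non-negative values such
that $d_s(\bar a)>0$ if and only if $\bar a/{\sim}$ has a derivation of size
$s$.
\end{lemma}

\begin{proof}
We let $d_s$ count the derivations of size $s$ in which the children of each
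node are ordered. For functions $f_1,\dots,f_c$ on a finite set $U$, M\"obius
inversion in the partition lattice gives
\[
  \sum_{\substack{w_1,\dots,w_c\in U\\\text{pairwise distinct}}}\
  \prod_{i=1}^cf_i(w_i)
  =\sum_P\mu_P\prod_{B\in P}\ \sum_{w\in U}\ \prod_{i\in B}f_i(w),
\]
where $P$ ranges over the partitions of $[c]$ and
$\mu_P=\prod_{B\in P}(-1)^{|B|-1}(|B|-1)!$. A sum over classes is a sum over
representatives, weighted by the term $\zeta(\bar v)=\sum_{m\ge1}Z_m(\bar v)/m$
of degree $1$. Therefore, we can put
\[
  d_s(\bar u)=\sum_{c=0}^{s-1}\Theta_c(\bar u)
  \sum_{\substack{s_1+\dots+s_c=s-1\\s_1,\dots,s_c\ge1}}\ \sum_P\mu_P
  \prod_{B\in P}\ \sum_{\bar v}\zeta(\bar v)E(\bar u,\bar v)
  \prod_{i\in B}d_{s_i}(\bar v).
\]
In particular, $d_1=\Theta_0$. The term $d_{s_i}(\bar v)$ arises from
$d_{s_i}(\bar u)$ by exchanging the names $\bar u$ and $\bar v$, so the width is
at most $2|\bar u|$. By induction, $\deg d_s\le3s-2$, because
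$1+2c+\sum_{i=1}^c(3s_i-2)=3s-2$.
\end{proof}

The values of $d_s$ may be exponentially large, so we cannot test them for zero
by interpolation. However, an elementary symmetric polynomial performs this test
once we know \emph{how many} values are non-zero. Inductive counting supplies
this number.

\begin{lemma}\label{lem:inductive}
There are small terms $f(\bar u,j)$, for $j\in[0,S]$, and a small closed term
$g$ such that $g>0$ and $f(\bar a,j)=g\cdot\ind{\cost(\bar a)\le j}$.
\end{lemma}

\begin{proof}
Let $D(\bar u,j)=\sum_{i=1}^jd_i(\bar u)$. For $s\in[0,S]$, let
\[
  Y_s=\A^{\bar u}\times[s],\qquad T_s=\{y\in Y_s\mid D(y)>0\},\qquad M_s=|T_s|.
\]
Thus, $T_s$ is the $s$-table of $\cost$, taken on representatives. We have
$M_0=0$ and $M_s\le N$, where $N=|Y_S|$ is polynomial in $n$. Let $e_m$ be the
$m$th elementary symmetric polynomial, with $e_0=1$. For $m\in[0,N]$, define
\[
  g_{s,m}=e_m\bigl(D(y'):y'\in Y_s\bigr),\qquad
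  f_{s,m}(y)=g_{s,m}-e_m\bigl(D(y'):y'\in Y_s\setminus\{y\}\bigr).
\]
By Newton's identities, $e_m$ is a linear combination of products of power sums
whose exponents add up to $m$. The power sums needed here are the terms
$\sum_{y'\in Y_s}D(y')^i$, minus $D(y)^i$ if $y\in Y_s$ is omitted. Whether
$y=(\bar a,j)$ lies in $Y_s$ depends only on the index $j$. Hence, $g_{s,m}$ and
$f_{s,m}$ are given by terms of bounded width and of degree at most $3SN$.

If $m=M_s$, then $g_{s,m}$ is the product of the positive values of $D$ on
$Y_s$. Omitting one of them makes $e_m$ vanish, whereas omitting a zero changes
nothing. So
\begin{equation}\label{eq:correct}
  m=M_s\quad\Longrightarrow\quad g_{s,m}>0\ \text{ and }\
  f_{s,m}(y)=g_{s,m}\cdot\ind{y\in T_s}\ \text{ for all }y.
\end{equation}

\begin{claim}
There are small closed terms $h_{s,m,m'}$, for $s<S$ and $m,m'\in[0,N]$, such
that $h_{s,M_s,m'}$ is positive if $m'=M_{s+1}$ and zero otherwise.
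\end{claim}

Indeed, by \eqref{eq:cost} and Lemma~\ref{lem:low}, the number
$\min(\cost(v),s+2)$ is \FOC-definable from $T_s$, and hence so is $T_{s+1}$.
Thus, a fixed \FOC-formula with number parameters $s,m'$ and a relation symbol
for $T_s$ expresses $M_{s+1}=m'$. Convert it into a term by
Lemma~\ref{lem:foc}. Then eliminate the symbol for $T_s$ by
Lemma~\ref{lem:subst}, using $f_{s,m}$ and $g_{s,m}$. For $m=M_s$, the result is
a positive multiple of $\ind{M_{s+1}=m'}$ by \eqref{eq:correct}. This proves the
claim.

For $\bar m=(m_1,\dots,m_S)\in[0,N]^S$ and $m_0=0$, let
$h_{\bar m}=\prod_{s=0}^{S-1}h_{s,m_s,m_{s+1}}$. This product is positive if
$\bar m=(M_1,\dots,M_S)$. For every other $\bar m$, the first incorrect entry
makes it zero. By \eqref{eq:correct}, the terms
\[
  g=\sum_{\bar m}h_{\bar m}\,g_{S,m_S},\qquad
  f(y)=\sum_{\bar m}h_{\bar m}\,f_{S,m_S}(y)
\]
have the required values. Each summand is a product of $S+1$ small terms, which
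can share their variable names. So $f$ and $g$ are small.
\end{proof}

\begin{theorem}\label{thm:rational}
Every \DREC-formula is rational.
\end{theorem}

\begin{proof}
A fixed number of rational formulae have a common denominator, namely the
product of their denominators. Suppose that a formula $\phi$ satisfies
$f=g\cdot\ind{\phi}$ and $g>0$ for small terms $f,g$ that use these formulae as
atoms, with $g$ closed. Applying Lemma~\ref{lem:subst} to $f$ and $g$ with the
same $d$ multiplies both by the same positive number and keeps them small.
Hence, $\phi$ is rational.

Together with Lemma~\ref{lem:foc}, this shows that the rational formulae contain
the atomic ones and are closed under the operations of \FOC. In particular, if
the three subformulae of \eqref{eq:drec} are rational, then so are the formulae
defining the relations \eqref{eq:base}. By Lemma~\ref{lem:inductive} and the
first paragraph, \eqref{eq:drec} is rational.
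\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Apply Lemma~\ref{lem:patterns} to the two closed terms given by
Theorem~\ref{thm:rational}. For \LREC, first apply Lemma~\ref{lem:embed}.
\end{proof}

\section{Lower Bounds}

Connectivity is \LREC-definable, and it separates a cycle of length $2m$ from
two cycles of length $m$. By locality, counting logic needs quantifier depth
$\Omega(\log m)$ to distinguish these graphs \cite{Libkin}. Moreover, every
homomorphism from a connected pattern of order less than $m$ lifts to the
infinite path, so a distinguishing pattern has order at least $m$. Thus, the
number of stages in Theorem~\ref{thm:uniform} cannot be reduced to $o(\log n)$,
and the order in Theorem~\ref{thm:hom} cannot be reduced to $o(n)$.

For Theorem~\ref{thm:lower}, we encode linear equations over $\F_2$ in the
manner of Cai, F\"urer, and Immerman \cite{CFI}. Equations on layered acyclic
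graphs were used for depth lower bounds in \cite{BN,GLN}, with expanders between
the layers in \cite{GLN}. The view of homomorphisms into such structures as
solutions of linear systems is taken from Roberson \cite{Roberson}. Lichter and
Vinall-Smeeth \cite{LV} bound the order of patterns by means of a game; we use a
subadditive weight function.

\subsection{The Structures}

Let $H$ be a directed graph whose vertex set $V$ is partitioned into
\emph{levels} $V_0,\dots,V_h$, with $h\ge1$. Vertices in $V_0$ have no
out-neighbours, and $\emptyset\ne N^+(v)\subseteq V_{\ell-1}$ for $v\in V_\ell$
with $\ell\ge1$. Fix $z\in V_h$. For $b\in\F_2$, the structure $\A_b$ has the
\emph{literals} $(v,i)$, for $v\in V$ and $i\in\F_2$, and the \emph{gates}
$(v,\alpha)$, for $v\in V\setminus V_0$ and $\alpha\colon N^+(v)\to\F_2$. Its
relations are as follows.
\begin{itemize}
\item For each gate $(v,\alpha)$, the relation $E$ has an edge from the literal
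$(v,\sum_u\alpha(u))$ to the gate, and edges from the gate to all literals
$(u,\alpha(u))$ with $u\in N^+(v)$.
\item $\logic{And}$ is the set of gates, $\logic{True}=V_0\times\{0\}$, and
$\logic{Out}=\{(z,b)\}$.
\item $\preceq$ is the total preorder that compares the levels of the first
components.
\end{itemize}
In any structure of this vocabulary, the \emph{true} elements form the least set
that contains $\logic{True}$, every element of $\logic{And}$ whose
out-neighbours are all true, and every other element with a true out-neighbour.
The structure is \emph{accepted} if some element of $\logic{Out}$ is true. By
induction on the level, the true elements of $\A_b$ are those whose second
component is zero. So $\A_0$ is accepted and $\A_1$ is not.

We identify subsets of $V$ with vectors in $\F_2^V$ and write
$N[v]=\{v\}\cup N^+(v)$. A set $W\subseteq V$ is \emph{covered} by
$U\subseteq V$ if $W\subseteq\bigcup_{u\in U}N[u]$. It is \emph{$K$-covered} if
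this holds for some $U$ with $|U|\le K$.

\begin{lemma}\label{lem:refute}
Suppose that a pattern $F$ of treewidth less than $k$ distinguishes $\A_0$ and
$\A_1$. Then there is a rooted binary tree, labelled with $(k+1)$-covered
subsets of $V$, such that:
\begin{enumerate}
\item the root has label $\{z\}$, and the label of each inner node is the sum of
the labels of its two children;
\item each leaf has label $\emptyset$ or $N[v]$ for some $v$, and at most $|F|$
leaves have a label $N[v]$ with $v\in V_0$.
\end{enumerate}
If $F$ has pathwidth less than $k$, we can also ensure that every inner node has
a child that is a leaf.
\end{lemma}

\begin{proof}
Group the homomorphisms by prescribing, for each $x\in V(F)$, the first
component $v_x$ of its image and whether the image is a literal or a gate. Fix a
prescription for which the numbers of homomorphisms to $\A_0$ and $\A_1$ differ.
Describe the image of $x$ by an unknown $\xi_{x,v_x}$ if it is a literal, and by
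unknowns $\xi_{x,u}$ for $u\in N^+(v_x)$ if it is a gate. As one of the two
numbers is positive, the prescription is compatible with all tuples of $F$. The
tuples in $\preceq$ and $\logic{And}$ impose no further condition. Every other
tuple imposes one equation over $\F_2$:
\begin{center}
\begin{tabular}{lll}
tuple of $F$&equation&image\\\hline
$E(x,y)$, literal to gate&
  $\xi_{x,v_x}+\sum_{u\in N^+(v_x)}\xi_{y,u}=0$&$N[v_x]$\\
$E(x,y)$, gate to literal&$\xi_{x,v_y}+\xi_{y,v_y}=0$&$\emptyset$\\
$\logic{True}(x)$&$\xi_{x,v_x}=0$&$N[v_x]$, with $v_x\in V_0$\\
$\logic{Out}(x)$&$\xi_{x,z}=b$&$\{z\}$
\end{tabular}
\end{center}
The last column gives the image of the left-hand side under the linear map
$\xi_{x,u}\mapsto\{u\}$.

The system for $b=0$ is the homogeneous version of that for $b=1$. Since their
numbers of solutions differ, the latter is inconsistent. So there is a set $Q$
of equations whose left-hand sides add up to zero and which contains an odd
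number of $\logic{Out}$-equations. For $Q'\subseteq Q$, let $W(Q')$ be the sum
of the images of the equations in $Q'$ other than the $\logic{Out}$-equations.
Then $W(Q)=\{z\}$.

Take a rooted tree decomposition of $F$ with bags of size at most $k$. Assign
each equation in $Q$ to a node whose bag contains its tuple. We assemble $Q$
from singletons by disjoint unions of two sets at a time, from the leaves
upwards. At a node $t$, we first unite the sets obtained at its children and
then add the equations assigned to $t$ one by one. This yields a binary tree of
subsets $Q'$, which we label with $W(Q')$. Conditions 1 and 2 hold. For a path
decomposition rooted at an end, each union adds a singleton.

It remains to cover the labels. A set $Q'$ formed at $t$ consists of all
equations from the subtrees of some children of $t$ and some equations assigned
to $t$. If $x$ is not in the bag of $t$, then $Q'$ contains all or none of the
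equations of $Q$ that involve $x$. In both cases, the unknowns $\xi_{x,u}$
cancel in the sum over $Q'$. Hence, the image of this sum is covered by the
vertices $v_x$ with $x$ in the bag. The set $W(Q')$ differs from this image at
most in $z$, so it is $(k+1)$-covered.
\end{proof}

For a prime $q$, let $H_{q,h}$ be the graph in which every level is a copy of
$\F_q^2$ and, for $\ell\ge1$, the vertex $(a,c)\in V_\ell$ has the line
$\{(x,ax+c)\mid x\in\F_q\}\subseteq V_{\ell-1}$ as its set of out-neighbours.
Distinct lines share at most one point, and therefore
\begin{equation}\label{eq:lines}
  |N[u]\cap N^+(v)|\le1\qquad\text{for all }u\ne v.
\end{equation}
The corresponding structures have order $n=2q^2(h+1)+q^22^qh$.

\begin{lemma}\label{lem:size}
Let $H=H_{q,h}$ and $\lambda=q-6(k+1)\ge1$. Every pattern $F$ of treewidth less
than $k$ that distinguishes $\A_0$ and $\A_1$ has order at least $\lambda^h$.
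\end{lemma}

\begin{proof}
Let $K=k+1$. For $W\subseteq V$, let
$\omega(W)=\sum_\ell\lambda^\ell|W\cap V_\ell|$ and
\[
  \nu(W)=\min\Bigl\{\omega\Bigl(W+\sum_{v\in J}N[v]\Bigr)\Bigm|
  J\subseteq V\setminus V_0,\ |J|\le2K\Bigr\}.
\]

\begin{claim}
If $W$ is covered by $U$ with $|U|\le K$, then the minimum is attained by some
$J\subseteq U$.
\end{claim}

To see this, let $J$ attain the minimum, and suppose that $v\in J\setminus U$
lies on level $\ell$. The set $W'=W+\sum_{u\in J\setminus\{v\}}N[u]$ is covered
by at most $3K$ vertices, all different from $v$. By \eqref{eq:lines}, it
contains at most $3K$ of the $q$ elements of $N^+(v)$. Hence,
\[
  \omega(W'+N[v])-\omega(W')\ge(q-6K)\lambda^{\ell-1}-\lambda^\ell=0.
\]
So $J\setminus\{v\}$ also attains the minimum, and repeating this step proves
the claim.

Now let $W_1,W_2$ be $K$-covered. By the claim, they have optimal sets $J_1,J_2$
of size at most $K$. The symmetric difference of $J_1$ and $J_2$ is admissible
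for $W_1+W_2$. As $\omega$ is subadditive, we get
$\nu(W_1+W_2)\le\nu(W_1)+\nu(W_2)$.

Apply this along the tree from Lemma~\ref{lem:refute}. We have
$\nu(\emptyset)=0$, $\nu(N[v])=0$ for $v\notin V_0$, and $\nu(N[v])\le1$ for
$v\in V_0$. Thus, $\nu(\{z\})\le|F|$. On the other hand, the claim with
$U=\{z\}$ gives $\nu(\{z\})=\min(\lambda^h,q\lambda^{h-1})=\lambda^h$.
\end{proof}

\subsection{The Separations}

We need one more lemma, which converts quantifier depth into the order of a
pattern.

\begin{lemma}\label{lem:depth}
Let $\A,\B$ be structures of order $n$ and arity at most $a$. If a \Ck-sentence
of quantifier depth $r$ distinguishes them, then so does a pattern of treewidth
less than $k$ and order at most $a(2n^k)^{r+1}$.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of the $2n^k$ assignments to the $k$ variables in $\A$ and
in $\B$. Given terms $f_1,\dots,f_m$ of degree at most $d$, a generic rational
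linear combination $f$ separates any two points of $\Omega$ that are separated
by some $f_i$. By interpolation, every rational-valued function of
$(f_1,\dots,f_m)$ agrees on $\Omega$ with a polynomial in $f$ of degree less
than $2n^k$, and hence with a term of degree at most $2n^kd$.

The truth value of a formula of depth $r$ is a function of atoms and of sums
$\sum_x\ind{\psi}$ with $\psi$ of smaller depth. By induction, it agrees on
$\Omega$ with a term of width at most $k$ and degree at most $(2n^k)^{r+1}$ that
has no additional free variables. Now apply Lemma~\ref{lem:patterns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Part 1.}
Consider the induction on pairs $(x,i)$ with $i\in[n^2]$ that is given by
\begin{align*}
  \logic{True}(x)
  &\lor\Bigl(\neg\logic{And}(x)\land
    \exists y\,\bigl(E(x,y)\land X(y,\lfloor i/2\rfloor)\bigr)\Bigr)\\
  &\lor\Bigl(\logic{And}(x)\land
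    \forall y\,\bigl(E(x,y)\to X(y,\lfloor i/2\rfloor)\bigr)\Bigr).
\end{align*}
In every structure, the membership of the pairs with $i<2^j$ is settled at stage
$j$. So the induction is logarithmic. Our property says that the limit contains
a pair $(x,i)$ with $x\in\logic{Out}$.

Take $H=H_{q,q}$. Then $n\ge2^q$ and $q=\Theta(\log n)$. Only true elements
occur in $X$, and a true literal on level $\ell$ occurs with $i=4^\ell\le n^2$.
Hence, the property separates $\A_0$ from $\A_1$. By Lemma~\ref{lem:size}, for
large $q$, a distinguishing pattern of treewidth at most $k$ has order at least
$(q-6(k+2))^q=n^{\Omega(\log\log n)}$.

\emph{Part 2.}
Let $H$ be the complete binary tree of height $h$ with root $z$. Then
$n=2^{h+3}-6$. Apply the \logic{lrec}-operator to $E$ with the trivial
equivalence relation. Let $C(x)=[0,n]$ for $x\in\logic{True}$, let
$C(x)=\{\deg^+(x)\}$ for the other $x\in\logic{And}$, and let $C(x)=[n]$ in all
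remaining cases. In $\A_b$, in-degrees are at most $2$ and paths have length at
most $2h$. Starting with $n^2\ge2^{2h+1}-1$, the resource therefore stays
positive, and $(x,n^2)\in X$ holds exactly for the true elements $x$. So a fixed
\LREC-sentence separates $\A_0$ from $\A_1$.

Suppose that a pattern of pathwidth less than $k$ distinguishes them.
Lemma~\ref{lem:refute} gives sets $\emptyset=W_0,W_1,\dots,W_m=\{z\}$ of size at
most $3(k+1)$ such that each $W_i+W_{i+1}$ is $\emptyset$ or some $N[v]$. Let
$T_u$ be the vertex set of the subtree of $H$ rooted at $u$. Since
$\sum_{v\in T_u}N[v]=\{u\}$, the vectors $N[v]$ form a basis of $\F_2^V$, and
the coordinate vector of $W_i$ is $J_i=\sum_{u\in W_i}T_u$. We have
$J_0=\emptyset$ and $J_m=V$, and consecutive sets $J_i$ differ in at most one
element. Thus, $|J_i|$ takes all $2^{h+1}$ values in $[0,|V|]$.

Any two sets $T_u$ are nested or disjoint. Hence,
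$|J_i|=\sum_{u\in W_i}\pm|T_u|$, where the sign is positive if and only if $u$
has an even number of proper ancestors in $W_i$. There are only $h+1$ possible
sizes $|T_u|$. It follows that $(2h+3)^{3(k+1)}\ge2^{h+1}$, and so
$k=\Omega(\log n/\log\log n)$.

\emph{Part 3.}
Call a structure of order $n$ \emph{narrow} if it satisfies the following
conditions. The relation $\preceq$ is a total preorder, and each of its classes
has at most $2\log n$ elements outside $\logic{And}$. Every edge leads either
from an element outside $\logic{And}$ to an element of $\logic{And}$ in the same
class, or from an element of $\logic{And}$ to an element outside $\logic{And}$
in the preceding class.

Our property is that of being narrow and accepted. It is \FPC-definable, because
truth is a least fixed point and \FPC{} expresses all polynomial-time conditions
on the number sort \cite{Imm99}. A logspace machine can check narrowness and
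then process the classes in increasing order. It stores a representative of the
current class and, in input order, the truth values of the elements outside
$\logic{And}$ in this class and the preceding one. The truth value of an element
of $\logic{And}$ is recomputed from the stored bits whenever it is needed.

Take $H=H_{q,h}$ with $h=2^{q^2}$. Then $h\le n\le h\cdot2^{O(q)}$, so
$h=n^{1-o(1)}$. Each level has $2q^2\le2\log n$ literals, so both structures are
narrow, and the property separates them. Suppose that a \Ck-sentence of depth
$r$ distinguishes them, and let $q\ge6(k+1)+2$. Lemmas~\ref{lem:size} and
\ref{lem:depth} give $2(2n^k)^{r+1}\ge2^h$. Therefore,
$r+1\ge(h-1)/(k\log n+1)=n^{1-o(1)}$.
\end{proof}

\section{Interval Graphs}

Let $\mathcal G$ be the class of interval graphs or the class of chordal
claw-free graphs. Graphs are simple and undirected in this section. We use the
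following known facts, which are collected in \cite[Section~V]{BGKO}.

\begin{lemma}[\cite{GGHL,Grussien,Laubner}]\label{lem:canon}
The class $\mathcal G$ is \LREC-definable. There is an \LREC-formula $\psi(i,j)$
with two free number variables such that every $G\in\mathcal G$ of order $n$ is
isomorphic to the graph on $[n]$ whose edge relation is defined by $\psi$ in
$G$.
\end{lemma}

In \cite{BGKO}, these facts are used to identify the graphs in $\mathcal G$ with
logarithmic quantifier depth. Our theorems have two stronger consequences.

\begin{corollary}
There is a $k\in\N$ such that every $G\in\mathcal G$ of order $n$ is
distinguished from every graph $G'\not\cong G$ by the number of homomorphisms
from some graph of treewidth at most $k$ and order at most $(n+1)^k$.
\end{corollary}

\begin{proof}
If $|G'|\ne n$, use a single vertex. Otherwise, $G$ and $G'$ disagree on the
sentence defining $\mathcal G$ or on $\psi(i,j)$ for some numbers $i,j$.
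Theorem~\ref{thm:rational} gives a small closed term on which they differ, and
Lemma~\ref{lem:patterns} gives a pattern. This pattern has no loops, since
otherwise both counts would be zero. Forgetting the directions of its edges does
not change the counts.
\end{proof}

\begin{corollary}
An isomorphism-closed subclass of $\mathcal G$ is \FPClog-definable if and only
if it is in logspace-uniform $\logic{TC}^1$.
\end{corollary}

\begin{proof}
An \FOC-formula is evaluated by logspace-uniform threshold circuits of
polynomial size and constant depth. Stacking $O(\log n)$ of them evaluates a
logarithmic induction.

Conversely, take a logspace-uniform family of threshold circuits of polynomial
size and logarithmic depth that decides the subclass from adjacency matrices.
Name the gates by tuples of numbers. As the number sort is ordered, the types
and the wiring of the gates are definable in deterministic transitive closure
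logic over that sort \cite{Imm87}, and hence in \DREC. Supply the input bits by
$\psi$. All these relations are \FPClog-definable by Theorem~\ref{thm:uniform}.
The induction that records the value of a gate once all its inputs have values
stabilises after $O(\log n)$ stages. By Lemma~\ref{lem:compose}, an
\FPClog-sentence says that the graph lies in $\mathcal G$ and that the output
gate has value $1$.
\end{proof}

\section{Conclusion}

Every \LREC-formula can be evaluated by a single \FPC-induction with
logarithmically many stages. Its truth value is also a quotient of linear
combinations of homomorphism counts from patterns of bounded treewidth and
polynomial order, which is not true of all properties of logarithmic depth. Both
results use only that the recursion has derivations of polynomial size.
Decidability in logarithmic space is no substitute for this assumption.

We leave two questions open. First, can the denominator in
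Theorem~\ref{thm:hom} be removed? We do not know this even for connectivity.
Second, for \FPClog-definable properties, the worst-case order of distinguishing
patterns of sufficiently large constant treewidth lies between
$n^{\Omega(\log\log n)}$ and $n^{O(\log n)}$. What is the true bound?

\end{document}
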